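\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\newcommand{\R}{{\mathbb R}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Vol}{\mathrm{Vol}}
\renewcommand{\Re}{\mathrm{Re}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Optimal boundary integral estimates\\ and sharp eigenvalue bounds for the Dirac operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $(M^n,g)$ be a compact Riemannian manifold with boundary and let $f\geq0$ satisfy $\Delta f\leq\lambda f$. We determine the best lower bound for $\int_{\partial M}f/\int_Mf$ in terms of $\lambda$, the inner radius and lower bounds for the Ricci and mean curvatures, for all values of these parameters, and we describe the equality case. For $\lambda\geq0$ we obtain the optimal inequality for every nonnegative increasing convex function of $f$, and so for all $L^p$ norms. This strengthens the Bessel estimate of El Chami, Ginoux and Habib. We then show that the same constant governs Dirac operators. For the chiral boundary condition we prove that the geodesic ball of a space form, if not larger than a hemisphere, has the smallest first Dirac eigenvalue among spin manifolds with the same curvature bounds, and is the only minimizer. We also estimate the Robin Laplacian on $p$-forms without assuming the boundary $p$-convex.
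\end{abstract}

\noindent{\small{\it Mathematics Subject Classification} (2020): 53C21, 53C27, 58J50, 35P15, 33C10.}

\noindent{\small{\it Keywords}: Subsolutions, Bessel functions, Eigenvalues, Dirac operator, Robin Laplacian.}

\section{Introduction}

Let $(M^n,g)$, $n\geq2$, be a compact connected Riemannian manifold with nonempty smooth boundary. We write $\nu$ for the inward unit normal, $H$ for the mean curvature of $\partial M$ (equal to $1$ for the unit ball) and $\Delta=-\mathrm{tr}\,\nabla^2$. This paper has two aims. The first is to find the optimal control of a nonnegative function with $\Delta f\leq\lambda f$ by its boundary values. The second is to carry this control over to spinors and differential forms with no loss in the constant.

\medskip
El Chami, Ginoux and Habib \cite[Thm.~3.1]{EGH} proved that, if $\Ric\geq0$, $H\geq H_0>0$ and $x:=\sqrt\lambda/H_0\in\,]0,j_{\frac n2,1}[$, then every smooth positive such $f$ satisfies
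\begin{equation}\label{eq:EGH}
\int_{\partial M}f\;\geq\;\sqrt\lambda\,\frac{J_{\frac n2-1}(x)}{J_{\frac n2}(x)}\int_Mf .
\end{equation}
Here $j_{\alpha,1}$ is the first positive zero of the Bessel function $J_\alpha$. The constant is positive only for $x<j_{\frac n2-1,1}$. Two earlier estimates involve the inner radius. That of Gu\'erini and Savo \cite[Thm.~3.1]{GS} is sharp only when both curvature bounds are zero. That of Raulot and Savo \cite[Thm.~10]{RS} allows arbitrary curvature bounds but requires $\lambda=0$.

\medskip
Our main result, Theorem \ref{thm:main}, assumes only that $\Ric\geq(n-1)K$, that $H\geq H_0$ and that the inner radius is at most $R$, where $K$ and $H_0$ are any real numbers. These data define a weight $\Theta$ on $[0,R]$, a threshold $\bar\lambda>0$ and, for $\lambda<\bar\lambda$, a function $\varphi$ solving an ordinary differential equation. We prove that
\[
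\int_M\Phi(f)\;\leq\;\int_0^R\Big(\int_{\partial M}\Phi\big(\varphi(r)f\big)\Big)\Theta(r)\,dr
\]
for $0\leq\lambda<\bar\lambda$ and all convex nondecreasing $\Phi\geq0$. For $\Phi(t)=t$ this also holds for negative $\lambda$. Theorem \ref{thm:optimal} shows that the inequality is optimal for every choice of $(n,K,H_0,R,\lambda)$, and that there is no estimate for $\lambda\geq\bar\lambda$.

In the setting of \eqref{eq:EGH}, the case $\Phi(t)=t$ gives a strictly larger constant on a strictly larger range of $\lambda$, for every $M$ other than the ball of radius $1/H_0$ (Corollary \ref{cor:bessel}). The case $\Phi(t)=t^p$, $p>1$, improves on what \eqref{eq:EGH} gives for $f^p$ even on that ball. We also show that $H_0$ can be replaced by the pointwise mean curvature when $f$ is constant on $\partial M$, but not in general (Proposition \ref{prop:HKR} and Remark \ref{rem:spheroid}). The linear case of Theorem \ref{thm:main} rests on the comparison method that Kasue \cite{K2} and Savo \cite{S2} used for the first Dirichlet and Robin eigenvalues. The convex case also uses the classical division by a positive supersolution.

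\medskip
In \cite{EGH}, inequality \eqref{eq:EGH} and the Hijazi-type inequality of Raulot \cite{R1} yield lower bounds for Dirac eigenvalues. These bounds are never attained. We show in Theorem \ref{thm:bundle} that the optimal scalar constant controls the Dirac operator itself, on sections with no boundary condition. A weighted form of the argument gives Theorem \ref{thm:dirac}: under the chiral boundary condition, the first eigenvalue is at least that of the geodesic ball with the same $K$ and $H_0$, with equality only for the ball. When $K>0$ we assume $H_0\geq0$. For $K=0$ the bound reads
\[
|\mu|\geq k_nH_0,\qquad k_n:=\text{the first positive root of } J_{\frac n2-1}=J_{\frac n2}.
\]
It also holds for the MIT bag condition.

Two special cases were known. The hemisphere case is due to Hijazi, Montiel and Rold\'an \cite{HMR}, who need only a scalar curvature bound. The case of domains in $\R^2$ follows from the Faber--Krahn inequality of Ammari and Qiu \cite{AQ}, since the area is then at most $\pi/H_0^2$. Our reduction to a quadratic form follows Antunes, Benguria, Lotoreichik and Ourmi\`eres-Bonafos \cite{ABLO}, who worked in the plane. Duran \cite{Du} has bounded that planar form from below by scalar quantities, with a constant that is not sharp on the disc.

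\medskip
For the Robin Laplacian on $p$-forms, Theorem \ref{thm:forms} removes both the factor $\frac12$ and the $p$-convexity assumption from \cite[Cor.~5.7]{EGH}.

\medskip
Section \ref{s:prelim} sets up the comparison inequality and the one-dimensional model. Section \ref{s:functions} proves the main theorem and its optimality. Sections \ref{s:dirac} and \ref{s:forms} treat spinors and forms. The facts we need on ordinary differential equations and Bessel functions are in the appendix.

\section{Preliminaries}\label{s:prelim}

Integrals are taken with respect to the Riemannian measures. We write $\|\cdot\|$ and $\|\cdot\|_\partial$ for the $L^2$ norms on $M$ and $\partial M$, and we put $\rho:=d(\cdot,\partial M)$. Given $K,H_0\in\R$, let $s_K$ solve $s_K''+Ks_K=0$ with $s_K(0)=0$, $s_K'(0)=1$, and set
\[
\sigma:=s_K'-H_0s_K,\qquad\Theta:=\sigma^{n-1}.
\]
Let $\bar R\in\,]0,\infty]$ be the first positive zero of $\sigma$. By \cite[Thm.~A]{K1}, if $\Ric\geq(n-1)K$ and $H\geq H_0$, then $\max\rho\leq\bar R$. Equality holds if and only if $M$ is a geodesic ball of radius $\bar R$ in the simply connected space form of curvature $K$.

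\begin{definition}
Let $0<R\leq\bar R$ be finite. We say that $M$ \emph{has bounds} $(K,H_0,R)$ if $\Ric\geq(n-1)K$, $H\geq H_0$ and $\rho\leq R$.
\end{definition}

One may always take $R=\max\rho$, and also $R=\bar R$ when $\bar R$ is finite.

We use the following standard facts, see \cite{S1} and \cite[Sec.~3]{S2}. For $x\in\partial M$, the geodesic $\gamma_x(r)=\exp_x(r\nu)$ minimizes the distance to $\partial M$ up to a time $c(x)$, and $c$ is continuous. The point $\gamma_x(c(x))$ is either focal or the endpoint of a second minimizing normal geodesic. The cut locus has measure zero, and on its complement the volume element is $\theta(r,x)\,dr\,dx$ with $\theta(0,x)=1$. The Heintze--Karcher inequality \cite{HK} states that
\begin{equation}\label{eq:HK}
\frac{\partial_r\theta}{\theta}\leq\frac{\Theta'}{\Theta}\qquad\text{for }0\leq r<c(x).
\end{equation}
If equality holds along $\gamma_x$, the Riccati equation shows that the Hessian of $\rho$ on $\dot\gamma_x^\perp$ is $\frac{\sigma'}{\sigma}g$.

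We call $M$ a \emph{model space} if $c\equiv R$ and $g=dr^2+\sigma(r)^2g_{\partial M}$ on $\{\rho<R\}$. For a Lipschitz function $G$ on $M$ we put
\[
\E(G):=\int_{\partial M}G+\int_M\Big(\langle\nabla G,\nabla\rho\rangle+\frac{\Theta'}{\Theta}(\rho)\,G\Big).
\]
The integral converges, because $\theta\leq\Theta$.

\begin{lemma}\label{lem:comp}
Let $M$ have bounds $(K,H_0,R)$ and let $G\geq0$ be Lipschitz.
\begin{enumerate}
\item We have $\E(G)\geq0$.
\item If $\E(G)=0$ and $G>0$ on $\{0<\rho<R\}$, then $M$ is a model space. If $M$ is a model space and $G=0$ on $\{\rho=R\}$, then $\E(G)=0$.
\item If $M$ is a model space, then either $R=\bar R$ and $M$ is the geodesic ball, or $\sigma'(R)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Integration by parts along each $\gamma_x$ gives
\[
\E(G)=\int_{\partial M}\Big[(G\theta)(c(x),x)+\int_0^{c(x)}G\Big(\frac{\Theta'}{\Theta}-\frac{\partial_r\theta}{\theta}\Big)\theta\,dr\Big]dx .
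\]
With \eqref{eq:HK}, this proves 1 and the second half of 2. Under the assumptions of the first half, we get $\theta=\Theta$ on $[0,c(x)]$ for almost every $x$. For such $x$ the first term rules out $c(x)<R$. By continuity $c\equiv R$ and $\theta\equiv\Theta$, and the equality case of \eqref{eq:HK} gives the form of $g$.

For 3, Kasue's theorem lets us assume $R<\bar R$. Then $z=\gamma_x(R)$ is not focal, so $z=\gamma_{x'}(R)$ for some $x'\neq x$. Inverting the normal exponential map near $(R,x)$ and $(R,x')$ gives smooth functions $r_1,r_2\geq\rho$ near $z$. On the hypersurface $\{r_1=R\}$ we have $r_2\geq\rho=R$, with equality at $z$. So the distinct unit vectors $\nabla r_1$ and $\nabla r_2$ are opposite at $z$. Thus $x'=\gamma_x(2R)$ depends continuously on $x$, and $\{r_1=R\}=\{r_2=R\}$ near $z$. The second fundamental form of this hypersurface is the same for both unit normals, so it vanishes. Hence $\sigma'(R)=0$.
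\end{proof}

We use Lemma \ref{lem:comp} through the following formula, valid for Lipschitz functions $q$ on $[0,R]$ and $F$ on $M$:
\begin{equation}\label{eq:E}
\E\big(q(\rho)F\big)=q(0)\int_{\partial M}F+\int_M\Big(q(\rho)\langle\nabla F,\nabla\rho\rangle+\frac{(\Theta q)'}{\Theta}(\rho)\,F\Big).
\end{equation}

We now define the one-dimensional model. For $\lambda\in\R$, let $y_\lambda$ solve
\begin{equation}\label{eq:ODE}
(\Theta y')'+\lambda\Theta y=0,\qquad y(R)=1,\quad y'(R)=0 .
\end{equation}
When $R=\bar R$, this is the profile of the smooth radial solution on the ball. Let $\bar\lambda>0$ be the smallest $\lambda$ with $y_\lambda(0)=0$. For $\lambda<\bar\lambda$ the function $y_\lambda$ is positive on $[0,R]$, and we set
\[
\varphi:=\frac{y_\lambda}{y_\lambda(0)},\qquad a:=\varphi\circ\rho,\qquad C_p(\lambda):=\int_0^R\varphi^p\,\Theta\,dr .
\]
Since $\Theta\varphi'(r)=\lambda\int_r^R\Theta\varphi$, we have $\varphi'(0)=\lambda C_1(\lambda)$. For $\lambda\geq0$ we get $\varphi'\geq0$ and $a\geq1$, and these inequalities are strict on $\{0<\rho<R\}$ if $\lambda>0$. Taking $q=\varphi'$ in \eqref{eq:E} gives
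\begin{equation}\label{eq:super}
\E\big(\varphi'(\rho)F\big)=\lambda C_1(\lambda)\int_{\partial M}F+\int_M\big(\langle\nabla a,\nabla F\rangle-\lambda aF\big).
\end{equation}

\section{Laplacian on functions}\label{s:functions}

We say that a Lipschitz function $f$ satisfies $\Delta f\leq\lambda f$ if
\[
L(\zeta):=\int_M\big(\lambda f\zeta-\langle\nabla f,\nabla\zeta\rangle\big)\geq0
\]
for all Lipschitz $\zeta\geq0$ vanishing on $\partial M$. This includes the positive part of any smooth subsolution. No boundary condition is imposed on $f$.

\begin{thm}\label{thm:main}
Let $M$ have bounds $(K,H_0,R)$ and let $\lambda<\bar\lambda$. Let $f\geq0$, $f\not\equiv0$, be a Lipschitz function with $\Delta f\leq\lambda f$.
\begin{enumerate}
\item We have
\begin{equation}\label{eq:main}
\int_{\partial M}f\geq\frac1{C_1(\lambda)}\int_Mf .
\end{equation}
Equality holds if and only if $M$ is a model space and $\Delta f=\lambda f$.
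\item If $\lambda\geq0$, then for every convex nondecreasing $\Phi\colon[0,\infty[\,\to[0,\infty[$,
\begin{equation}\label{eq:convex}
\int_M\Phi(f)\leq\int_0^R\Big(\int_{\partial M}\Phi\big(\varphi(r)f\big)\Big)\Theta(r)\,dr .
\end{equation}
In particular $\int_Mf^p\leq C_p(\lambda)\int_{\partial M}f^p$ for $1\leq p<\infty$. For $p>1$, equality holds if and only if $M$ is a model space and $f$ is a constant multiple of $\varphi\circ\rho$.
\end{enumerate}
\end{thm}

\begin{proof}
1. Define $w$ on $[0,R]$ by $w(0)=0$ and $\Theta w'(r)=\int_r^R\Theta\varphi$. Then $w'>0$ on $[0,R[$, $w'(R)=0$ and $w'(0)=C_1(\lambda)$. Moreover $\varphi=1+\lambda w$, so $(\Theta w')'=-\Theta(1+\lambda w)$. By \eqref{eq:E},
\[
C_1(\lambda)\int_{\partial M}f-\int_Mf=\E\big(w'(\rho)f\big)+L(w\circ\rho).
\]
Both terms on the right are nonnegative, which proves \eqref{eq:main}.

Suppose that both vanish. Every test function $\zeta\geq0$ with compact support in the interior is at most a multiple of $w\circ\rho$, so $L(\zeta)=0$. Thus $\Delta f=\lambda f$, and $f>0$ in the interior by the strong maximum principle. Lemma \ref{lem:comp} then shows that $M$ is a model space. The converse follows from the same identity and the same lemma.

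\medskip
2. Put $h:=f/a$, so that $h=f$ on $\partial M$. Let $G\geq0$ be a convex nondecreasing $C^2$ function on $[0,\infty[$, and let $\eta\geq0$ be continuous on $[0,R]$. Define the nonnegative Lipschitz functions
\[
q(r):=\frac1{\Theta(r)}\int_r^R\eta\,\Theta,\qquad z(r):=\int_0^r\frac q{\varphi^2},\qquad\zeta:=z(\rho)\,G'(h).
\]
The function $\zeta$ vanishes on $\partial M$. As $\varphi'\geq0$, Lemma \ref{lem:comp} and \eqref{eq:super} give
\begin{align*}
0\leq L(a\zeta)+\E\big(\varphi'(\rho)f\zeta\big)&=-\int_Ma^2\langle\nabla h,\nabla\zeta\rangle\\
&=-\int_Mq(\rho)\langle\nabla G(h),\nabla\rho\rangle-\int_Ma^2z(\rho)\,G''(h)|\nabla h|^2 .
\end{align*}
We insert this in \eqref{eq:E} with $F=G(h)$ and use $(\Theta q)'=-\eta\Theta$. This yields
\begin{equation}\label{eq:eta}
\Big(\int_0^R\eta\,\Theta\Big)\int_{\partial M}G(f)-\int_M\eta(\rho)G(h)\;\geq\;\E\big(q(\rho)G(h)\big)+\int_Ma^2z(\rho)\,G''(h)|\nabla h|^2\;\geq\;0 .
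\end{equation}
Since $\eta$ is arbitrary, the coarea formula shows that, for almost every $r\in[0,R]$,
\begin{equation}\label{eq:level}
\int_{\{\rho=r\}}G(h)\,d\mathcal H^{n-1}\leq\Theta(r)\int_{\partial M}G(f).
\end{equation}
A countable family of such $G$ is uniformly dense on $[0,\max h]$ among all nonnegative convex nondecreasing functions. So, outside a single null set of values of $r$, \eqref{eq:level} holds for all these functions. For each such $r$ we choose $G(t)=\Phi(\varphi(r)t)$. Integrating in $r$ gives \eqref{eq:convex}.

Assume equality for $\Phi(t)=t^p$ with $p>1$. Take $\eta=\varphi^p$ and $G(t)=(t+\varepsilon)^p$ in \eqref{eq:eta}. The left-hand side tends to $0$ with $\varepsilon$. By Fatou's lemma $\nabla h=0$ almost everywhere on $\{h>0\}$, so $h$ is a positive constant. It follows that $\E(q(\rho))=0$, and $M$ is a model space. Conversely, on a model space \eqref{eq:super} gives $\Delta a=\lambda a$, and $\int_Ma^p=C_p(\lambda)\Vol(\partial M)$.
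\end{proof}

By Lemma \ref{lem:comp}, most triples $(K,H_0,R)$ admit no model space. The estimates are nevertheless optimal for all of them, even under a sectional curvature bound. The examples are collapsing balls, as in Sch\"urmann's proof \cite{Sch} that Kasue's Dirichlet bound is optimal for $K>0$ and $H_0=0$.

\begin{thm}\label{thm:optimal}
Fix $n\geq2$, $K,H_0\in\R$ and a finite $R\in\,]0,\bar R]$. There are manifolds $M_\varepsilon$, diffeomorphic to the closed $n$-ball, with sectional curvature at least $K$, mean curvature $H_0$ and inner radius $R$, which have the following property. For each $\lambda<\bar\lambda$ and all small $\varepsilon$, there is a smooth $f_\varepsilon>0$ with $\Delta f_\varepsilon=\lambda f_\varepsilon$ and $f_\varepsilon=1$ on $\partial M_\varepsilon$, and
\[
\lim_{\varepsilon\to0}\frac1{\Vol(\partial M_\varepsilon)}\int_{M_\varepsilon}\Phi(f_\varepsilon)=\int_0^R\Phi(\varphi)\,\Theta\,dr
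\]
for every continuous $\Phi$. Hence \eqref{eq:main} and \eqref{eq:convex} are optimal. For $\lambda\geq\bar\lambda$, the infimum of $\int_{\partial M_\varepsilon}f/\int_{M_\varepsilon}f$, over $\varepsilon$ and over smooth $f>0$ with $\Delta f\leq\lambda f$, is zero.
\end{thm}

\begin{proof}
If $R=\bar R$, we take the geodesic ball. Assume $R<\bar R$. The quotient $s_K(R-r)/\sigma(r)$ has derivative $-\sigma(R)/\sigma(r)^2<0$. So, for small $\varepsilon$, the functions $\varepsilon\sigma(r)$ and $s_K(R-r)$ cross at a single point $R-2d$ of $]0,R[$, with $d=O(\varepsilon)$. Let $b_0$ equal the first function to the left of this point and the second to the right. Then $b_0''+Kb_0\leq0$ as a distribution.

Convolve $b_0$ with an even smooth function $\chi\geq0$, supported in $]-d,d[$ and normalized by $\int\chi\,s_K'=1$. This convolution fixes every solution of $y''+Ky=0$. The result $b$ is smooth, is positive on $[0,R[$ and satisfies
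\[
b''+Kb\leq0,\qquad b=\varepsilon\sigma\ \text{ on }[0,R-3d],\qquad b=s_K(R-r)\ \text{ on }[R-d,R].
\]
Thus $dr^2+b^2g_{S^{n-1}}$ is a smooth metric on a ball $M_\varepsilon$, with $\rho=r$, inner radius $R$ and mean curvature $H_0$.

Its sectional curvatures lie between $-b''/b\geq K$ and $(1-b'^2)/b^2$. So we must check that $e:=1-b'^2-Kb^2\geq0$. On $[0,R-3d]$ we have $e=1-\varepsilon^2(H_0^2+K)>0$. On $[R-3d,R]$ we have $b=O(\varepsilon)$ and $b''\leq|K|b$, so $b'$ is bounded above by $O(\varepsilon)$. Hence $e>0$ wherever $b'\geq-\frac12$. If $b'(r)<-\frac12$, then $b'<0$ on all of $[r,R]$. There $e'=-2b'(b''+Kb)\leq0$, so $e(r)\geq e(R)=0$.

Put $\Theta_\varepsilon:=(b/\varepsilon)^{n-1}$. The radial solution $y_\varepsilon$ of $\Delta y=\lambda y$ on $M_\varepsilon$ with value $1$ at the centre satisfies
\[
y_\varepsilon(r)=1-\lambda\int_r^Rk_\varepsilon(r,t)\,y_\varepsilon(t)\,dt,\qquad k_\varepsilon(r,t):=\Theta_\varepsilon(t)\int_r^t\frac{ds}{\Theta_\varepsilon(s)} .
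\]
The function $y_\lambda$ satisfies the same equation with the bounded kernel $k$ built from $\Theta$. By \eqref{eq:HK}, $\Theta_\varepsilon/\Theta$ is nonincreasing, so $0\leq k_\varepsilon\leq k$. Moreover $k_\varepsilon=k$ for $t\leq R-3d$. Gr\"onwall's lemma now gives $y_\varepsilon\to y_\lambda$ uniformly, and $f_\varepsilon:=y_\varepsilon/y_\varepsilon(0)$ has the required properties.

Finally let $\lambda\geq\bar\lambda$. The functions constructed for any $\lambda'<\bar\lambda$ satisfy $\Delta f\leq\lambda f$, and $C_1(\lambda')\to\infty$ as $\lambda'\to\bar\lambda$.
\end{proof}

For $K=0$ and $R=1/H_0$, inequality \eqref{eq:main} is \eqref{eq:EGH} on the range where the latter has a positive constant; see \eqref{eq:C12}. Using the true inner radius gives more.

\begin{cor}\label{cor:bessel}
Assume $\Ric\geq0$ and $H\geq H_0>0$. Suppose that $M$ is not the Euclidean ball of radius $1/H_0$, and let $R<1/H_0$ be its inner radius. For $\lambda>0$ put $x:=\sqrt\lambda/H_0$, $x_0:=(1-RH_0)x$ and
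\[
Z_\alpha:=Y_{\frac n2}(x_0)J_\alpha-J_{\frac n2}(x_0)Y_\alpha .
\]
Then $\bar\lambda$ is the smallest $\lambda>0$ with $Z_{\frac n2-1}(x)=0$, and $\bar\lambda>H_0^2j_{\frac n2-1,1}^2$. For $0<\lambda<\bar\lambda$ and $f$ as in Theorem \ref{thm:main},
\[
\int_{\partial M}f>\sqrt\lambda\,\frac{Z_{\frac n2-1}(x)}{Z_{\frac n2}(x)}\int_Mf .
\]
This constant is positive, is optimal for the given $R$, and is strictly larger than the one in \eqref{eq:EGH}.
\end{cor}

\begin{proof}
Put $s=1-H_0r$. By \eqref{eq:cyl}, the function $s^{1-\frac n2}Z_{\frac n2-1}(xs)$ solves the equation in \eqref{eq:ODE}. Its $r$-derivative is $\sqrt\lambda\,s^{1-\frac n2}Z_{\frac n2}(xs)$, which vanishes at $r=R$. So it is a multiple of $y_\lambda$. This gives $\bar\lambda$ and $1/C_1(\lambda)=\lambda/\varphi'(0)$. The inequality is strict because $\sigma'(R)=-H_0\neq0$ rules out model spaces. The comparison with \eqref{eq:EGH} follows from the monotonicity in $R$ proved in the appendix.
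\end{proof}

\begin{remark}
Since $\Delta(f^p)\leq p\lambda f^p$, the linear inequality alone gives an $L^p$ estimate with constant $C_1(p\lambda)$, and only for $\lambda<\bar\lambda/p$. Theorem \ref{thm:main} gives the optimal constant $C_p(\lambda)$ for all $0\leq\lambda<\bar\lambda$. The value of $C_2$ for the Euclidean ball is given in \eqref{eq:C12}.
\end{remark}

It is observed in \cite{EGH} that \eqref{eq:EGH} does not recover the Heintze--Karcher--Ros inequality $n\Vol(M)\leq\int_{\partial M}1/H$ of \cite{HK,Ros}. The next estimate reduces to that inequality when $f=1$ and $\lambda\to0$.

\begin{prop}\label{prop:HKR}
Assume $\Ric\geq0$, $H\geq H_0>0$ and $0<\lambda<H_0^2j^2_{\frac n2-1,1}$. If $\Delta f\leq\lambda f$ and $f\leq1$ on $\partial M$, then
\[
\int_Mf\leq\int_{\partial M}\frac{J_{\frac n2}(\sqrt\lambda/H)}{\sqrt\lambda\,J_{\frac n2-1}(\sqrt\lambda/H)} .
\]
\end{prop}

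\begin{proof}
Call the integrand $C(x)$. Along $\gamma_x$ we have $c(x)\leq1/H(x)$, and \eqref{eq:HK} holds with $H(x)$ in place of $H_0$. Let $\varphi$ and $\Theta$ correspond to the data $(0,H(x),1/H(x))$, and put $q=\varphi'/\varphi\geq0$. Then $q(0)=\lambda C(x)$ and $(\Theta q)'/\Theta=-\lambda-q^2$. For smooth $v$, the integration by parts in Lemma \ref{lem:comp} gives
\[
0\leq\lambda C(x)v(x)^2+\int_0^{c(x)}\big(2qv\,\partial_rv-(\lambda+q^2)v^2\big)\theta\,dr .
\]
Since $2qv\,\partial_rv-q^2v^2\leq|\nabla v|^2$, integration over $\partial M$ yields
\[
\lambda\|v\|^2-\|\nabla v\|^2\leq\lambda\int_{\partial M}Cv^2 .
\]
This holds for every $\lambda$ in the stated open interval, so $\lambda$ lies below the Dirichlet spectrum. Let $v$ solve $\Delta v=\lambda v$ with $v=1$ on $\partial M$. Then $f\leq v$ by the maximum principle. Green's formula gives $\lambda\int_Mv=\int_{\partial M}\partial_\nu v=\lambda\|v\|^2-\|\nabla v\|^2$, and the claim follows.
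\end{proof}

\begin{remark}\label{rem:spheroid}
The stronger inequality $\int_Mf\leq\int_{\partial M}Cf$ is false for general $f$. Let $u$ solve $\Delta u-\lambda u=1$ with $u=0$ on $\partial M$. Every solution of $\Delta f=\lambda f$ satisfies $\int_Mf=\int_{\partial M}f\,\partial_\nu u$. So the inequality would force $\partial_\nu u\leq C$ pointwise, which at $\lambda=0$ reads $nH\partial_\nu u\leq1$. On the spheroid $x_1^2/\ell^2+x_2^2+\dots+x_n^2\leq1$ with $\ell>1$, the function $u$ for $\lambda=0$ is quadratic. At the tip one finds $H=\ell$ and $nH\partial_\nu u=n/(n-1+\ell^{-2})>1$. By continuity the inequality also fails for small $\lambda>0$.
\end{remark}

\section{Eigenvalue estimates for the Dirac operator}\label{s:dirac}

Let $E\to M$ be a Dirac bundle in the sense of \cite[Ch.~II]{LM}, with Dirac operator $D=\sum_ie_i\cdot\nabla_{e_i}$ and Weitzenb\"ock formula $D^2=\nabla^*\nabla+\mathcal R$. For spinors $\mathcal R=S/4$, where $S$ is the scalar curvature.

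For a section $u$ with no boundary condition, $\|Du\|$ does not control $\|\nabla u\|$. Nevertheless the constant $C_1(\lambda)$ of Theorem \ref{thm:main} survives unchanged.

\begin{thm}\label{thm:bundle}
Let $M$ have bounds $(K,H_0,R)$ and let $0<\lambda<\bar\lambda$. Every smooth section $u$ of $E$ with $\langle\mathcal Ru,u\rangle\geq0$ satisfies
\begin{equation}\label{eq:bundle}
\|Du\|^2+\lambda C_1(\lambda)\|u\|_\partial^2\geq\lambda\|u\|^2 .
\end{equation}
For $u\not\equiv0$, equality holds if and only if $M$ is a model space and $u/a$ is parallel.
\end{thm}

\begin{proof}
Consider the Hermitian form
\[
Q(u,\zeta):=\int_M\big(\langle Du,D\zeta\rangle-\langle\nabla u,\nabla\zeta\rangle-\langle\mathcal Ru,\zeta\rangle\big).
\]
By the Weitzenb\"ock formula and density, it vanishes for $u\in H^1$ and $\zeta\in H^1_0$. So $Q(u,u)$ depends only on the boundary values of $u$. Put $\chi:=u/a$. As $a=1$ on $\partial M$, we get $Q(u,u)=Q(\chi,\chi)$, that is,
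\[
\|Du\|^2=\|D\chi\|^2+\int_M\big(|\nabla u|^2-|\nabla\chi|^2+(a^2-1)\langle\mathcal R\chi,\chi\rangle\big).
\]
Now $|\nabla u|^2=a^2|\nabla\chi|^2+\langle\nabla a,\nabla F\rangle$ with $F:=a|\chi|^2$. Using \eqref{eq:super}, we obtain
\[
\|Du\|^2+\lambda C_1(\lambda)\|u\|_\partial^2-\lambda\|u\|^2=\|D\chi\|^2+\int_M(a^2-1)\big(|\nabla\chi|^2+\langle\mathcal R\chi,\chi\rangle\big)+\E\big(\varphi'(\rho)F\big).
\]
Every term on the right is nonnegative, because $a\geq1$. As $a>1$ in the interior, they all vanish exactly when $\chi$ is parallel and $\E(\varphi'(\rho)F)=0$. Lemma \ref{lem:comp} concludes the proof.
\end{proof}

In the rest of this section $M$ is spin and $E=\Sigma M$. The CHI condition is $\nu\cdot\mathcal G\psi=\psi$, where $\mathcal G$ is a parallel unitary involution anticommuting with Clifford multiplication; such a $\mathcal G$ exists for even $n$. The MIT bag condition is $i\nu\cdot\psi=\psi$. We treat both, in every dimension, through the system
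\begin{equation}\label{eq:bag}
Du=\mu v,\quad Dv=\mu u\quad\text{on }M,\qquad v=\nu\cdot u\quad\text{on }\partial M .
\end{equation}
This is the eigenvalue problem for the operator $(u,v)\mapsto(Dv,Du)$ on $\Sigma M\oplus\Sigma M$, under the chiral condition given by $(u,v)\mapsto(u,-v)$. It is elliptic and self-adjoint, with discrete spectrum and smooth eigensections \cite{BB,HMR}. Let $\mu_1(M)$ be the least absolute value of its eigenvalues.

If $\psi$ satisfies the CHI condition, the pair $(\psi,-\mathcal G\psi)$ satisfies the boundary condition in \eqref{eq:bag}. If $\psi$ satisfies the MIT condition, so does the pair $(\psi,-i\psi)$. By the spectral theorem,
\begin{equation}\label{eq:CHIMIT}
\|D\psi\|\geq\mu_1(M)\|\psi\|\qquad\text{under either condition.}
\end{equation}
In particular, every CHI or MIT eigenvalue $\mu$ satisfies $|\mu|\geq\mu_1(M)$. The next lemma adapts an idea of \cite{ABLO}.

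\begin{lemma}\label{lem:bag}
Let $\mu_0>0$ and assume that every smooth spinor $u$ satisfies
\begin{equation}\label{eq:star}
\|Du\|^2+\mu_0\|u\|_\partial^2-\mu_0^2\|u\|^2\geq0 .
\end{equation}
Then $\mu_1(M)\geq\mu_0$. If $\mu_1(M)=\mu_0$, some $u\not\equiv0$ gives equality in \eqref{eq:star}.
\end{lemma}

\begin{proof}
If $(u,v)$ solves \eqref{eq:bag}, then $(v,-u)$ solves it with $-\mu$. So we may take a solution with $\mu=\mu_1(M)$ and $u\not\equiv0$. Green's formula gives
\[
\mu\big(\|u\|^2-\|v\|^2\big)=-\int_{\partial M}\langle\nu\cdot v,u\rangle=\|u\|^2_\partial .
\]
The left-hand side of \eqref{eq:star} therefore equals $(\mu-\mu_0)\big(\mu\|v\|^2+\mu_0\|u\|^2\big)$.
\end{proof}

\begin{cor}\label{cor:inradius}
Let $M$ be spin with bounds $(0,H_0,R)$. Then $\mu_1(M)\geq\mu_0$, where $\mu_0\in\,]0,\bar\lambda^{1/2}[$ is the unique solution of $\mu_0C_1(\mu_0^2)=1$. In particular, if $\Ric\geq0$, $H\geq0$ and the inner radius is $R$, then
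\[
\mu_1(M)\geq\frac\pi{4R}.
\]
Equality holds for $[0,2R]\times T^{n-1}$ with a flat metric and the trivial spin structure.
\end{cor}

\begin{proof}
Inequality \eqref{eq:bundle} with $\lambda=\mu_0^2$ is \eqref{eq:star}. For $H_0=0$ we have $\varphi=\cos(\mu_0(R-r))/\cos(\mu_0R)$, so the equation for $\mu_0$ is $\tan(\mu_0R)=1$. On the cylinder, take a parallel spinor $\chi$. Then $u=a\chi$ and $v=Du/\mu_0$ solve \eqref{eq:bag}.
\end{proof}

For $K\neq0$ the extremal spinor is no longer a multiple of a parallel one, and a weighted argument is needed.

\begin{thm}\label{thm:dirac}
Let $M$ be a compact spin manifold with $\Ric\geq(n-1)K$ and $H\geq H_0$, where
\[
K>0,\ H_0\geq0,\qquad\text{or}\qquad K\leq0,\ H_0>\sqrt{-K}.
\]
Let $\B$ be the geodesic ball with mean curvature $H_0$ in the space form of curvature $K$. Then
\[
\mu_1(M)\geq\mu_1(\B),
\]
with equality if and only if $M$ is isometric to $\B$. For $K=0$ we have $\mu_1(\B)=k_nH_0$.

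Consequently, every CHI or MIT eigenvalue of $M$ satisfies $|\mu|\geq\mu_1(\B)$. For even $n$, the number $\mu_1(\B)$ is a CHI eigenvalue of $\B$. For every $n$, it is the best constant in $\|D\psi\|\geq\mu_1(\B)\|\psi\|$ under the MIT condition.
\end{thm}

\begin{proof}
We take $R=\bar R$ and put $m:=n-1$, $s:=\bar R-\rho$ and $N:=-\nabla\rho$. In this proof primes denote derivatives in $s\in[0,\bar R]$.

\medskip\noindent\emph{Step 1: the model functions.} Set
\[
\kappa:=m\frac{s_K'}{s_K},\qquad T:=\frac{1-s_K'}{s_K},\qquad\xi:=\frac m2T .
\]
The coefficient $\Theta'/\Theta$ in the definition of $\E$ equals $-\kappa(s)$. We have $T'=\frac12(K+T^2)$ and $\kappa T=\frac m2(K-T^2)$. Hence
\begin{equation}\label{eq:xi}
\xi'+\kappa\xi+\Big(1-\frac1m\Big)\xi^2=\frac{nmK}4 .
\end{equation}
By Lemma \ref{lem:angle}, there are a number $\mu>0$ and a smooth function $t$ on $[0,\bar R]$, positive for $s>0$, such that
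\begin{equation}\label{eq:t}
t'=\mu(1+t^2)-(\kappa+2\xi)t,\qquad t(0)=0,\quad t(\bar R)=1,\qquad\mu t\geq\frac n2T .
\end{equation}
Define $A$, $B$ and $q$ by
\begin{equation}\label{eq:A}
A'=-2\mu t(1-A)-\frac2mA\xi,\quad A(\bar R)=0,\qquad B:=1-\frac mnA,\qquad q:=\mu t-A\xi .
\end{equation}
Then
\[
A'=(2\mu t-T)A-2\mu t,\qquad B'=(2\mu t-T)B-\frac2n\Big(\mu t-\frac n2T\Big),\quad B(\bar R)=1 .
\]
Integrating these linear equations backwards from $\bar R$ shows that $A>0$ on $[0,\bar R[$ and $B>0$ on $[0,\bar R]$.

Next, $q>0$ for $s>0$. For $K\leq0$ this is clear, since $\xi\leq0$. For $K>0$ it follows from $q=(\mu t-\frac n2T)+\frac n2BT$. Also $q(\bar R)=\mu$. Finally, \eqref{eq:xi}, \eqref{eq:t} and \eqref{eq:A} give
\begin{equation}\label{eq:q}
\begin{split}
q'+\kappa q-\mu^2+\frac{nmK}4A&=\mu^2t^2-2A\mu t\xi+\Big(1+\frac1m\Big)A\xi^2\\
&=A(\xi-\mu t)^2+\frac Am\xi^2+(1-A)\mu^2t^2 .
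\end{split}
\end{equation}

\medskip\noindent\emph{Step 2: a sum of squares.} Let $u$ be any smooth spinor on $M$. Away from the cut locus, put $U:=\nabla_Nu$ and $V:=N\cdot Du$. If $e_1,\dots,e_m$ is an orthonormal basis of $N^\perp$, then $U+V=N\cdot\sum_{i\leq m}e_i\cdot\nabla_{e_i}u$. By the Cauchy--Schwarz inequality,
\[
\Pi:=|\nabla u|^2-|U|^2-\frac1m|U+V|^2\geq0 .
\]
By the Schr\"odinger--Lichnerowicz formula, the one-form $X\mapsto\Re\langle\nabla_Xu+X\cdot Du,u\rangle$ has divergence $|\nabla u|^2-|Du|^2+\frac S4|u|^2$. We multiply it by the Lipschitz function $A(s)$, which vanishes on $\partial M$, and integrate:
\[
0=\int_M\Big[A\Big(|\nabla u|^2-|V|^2+\frac S4|u|^2\Big)+A'\,\Re\langle U+V,u\rangle\Big].
\]
The definition of $\E$ gives
\[
\mu\|u\|_\partial^2=\E(q|u|^2)+\int_M\big[2q\,\Re\langle U,u\rangle+(q'+\kappa q)|u|^2\big].
\]
Put $U_0:=U-(\xi-\mu t)u$ and $V_0:=V-\mu tu$. Adding the last two identities, we obtain
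\begin{equation}\label{eq:SOS}
\begin{split}
\|Du\|^2+\mu\|u\|_\partial^2-\mu^2\|u\|^2={}&\E(q|u|^2)+\int_MA\Big(\Pi+\frac{S-nmK}4|u|^2\Big)\\
&+\int_M\Big(A|U_0|^2+\frac Am|U_0+V_0|^2+(1-A)|V_0|^2\Big).
\end{split}
\end{equation}
Indeed, expand the last integrand. By \eqref{eq:A}, the coefficient of $\Re\langle V,u\rangle$ is $A'$ and that of $\Re\langle U,u\rangle$ is $A'+2q$. The coefficient of $|u|^2$ is given by \eqref{eq:q}.

The last integrand in \eqref{eq:SOS} equals
\[
\frac nmA\Big|U_0+\frac1nV_0\Big|^2+B|V_0|^2\geq0 .
\]
As $S\geq nmK$, every term on the right of \eqref{eq:SOS} is nonnegative. Lemma \ref{lem:bag} gives $\mu_1(M)\geq\mu$.

\medskip\noindent\emph{Step 3: rigidity.} If $\mu_1(M)=\mu$, then \eqref{eq:SOS} vanishes for some $u\not\equiv0$. So $\Pi$, $U_0$ and $V_0$ vanish almost everywhere. It follows that $|\nabla u|\leq C|u|$ on $M$ for some constant $C$. By Gr\"onwall's lemma along curves, $u$ has no zero. Since $\E(q|u|^2)=0$, Lemma \ref{lem:comp} shows that $M$ is isometric to $\B$.

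\medskip\noindent\emph{Step 4: the ball.} In stereographic coordinates, the metric of $\B$ is $e^{2f}g_{\rm eucl}$ with $f$ radial and $\nabla f=-TN$. Let $\chi\neq0$ correspond to a constant Euclidean spinor. The conformal change formula $\nabla_X\chi=-\frac12X\cdot\nabla f\cdot\chi-\frac12X(f)\chi$ gives $\nabla_N\chi=0$, and $\nabla_X\chi=\frac T2X\cdot N\cdot\chi$ for $X\perp N$. Hence
\[
D\chi=-\xi N\cdot\chi,\qquad D(N\cdot\chi)=-(\kappa+\xi)\chi .
\]
Let $\alpha$ solve $\alpha'=(\xi-\mu t)\alpha$ with $\alpha(0)=1$, and put $u:=\alpha\chi$ and $v:=-t\alpha N\cdot\chi$. By \eqref{eq:t}, this Lipschitz pair solves \eqref{eq:bag}, and it is smooth by elliptic regularity. Thus $\mu_1(\B)=\mu$. For $K=0$, Lemma \ref{lem:angle} gives $\mu=k_nH_0$.

For even $n$, choose $\chi$ with $\mathcal G\chi=\chi$. Then $u+v$ is a CHI eigenspinor with eigenvalue $\mu$. For any $n$, the spinor $\psi:=u+iv$ satisfies the MIT condition, and $D\psi=\mu(v+iu)$. The function $\langle u,v\rangle$ is odd under the antipodal map, so its integral vanishes. Hence $\|D\psi\|=\mu\|\psi\|$. Together with \eqref{eq:CHIMIT}, this finishes the proof.
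\end{proof}

\begin{remark}
Take $K=0$, $H_0=1$ and $\min S=0$. The bounds for $|\mu|^2$ in \cite[Thm.~4.1 and Cor.~4.4]{EGH} are about $1.58$ for $n=2$ and $4.08$ for $n=3$. Theorem \ref{thm:dirac} gives $k_2^2\approx2.06$ and $k_3^2\approx4.17$.

The theorem has three limitations. First, the bounds of \cite{EGH} contain the extra term $\frac n{4(n-1)}\min S$, so they can be better when $\min S$ is large compared with $K$ and $H_0^2$. Second, under the MIT condition our constant is sharp for the norm inequality, and we do not claim that it is sharp for the complex eigenvalues. Third, we do not treat the nonlocal conditions of Atiyah--Patodi--Singer type.
\end{remark}

\section{Robin Laplacian for differential forms}\label{s:forms}

For $\tau>0$, the first eigenvalue of the Robin Laplacian on $p$-forms introduced in \cite{EGH} is
\[
\lambda_{1,p}(\tau)=\min\Big\{\frac{\|d\omega\|^2+\|\delta\omega\|^2+\tau\|\omega\|_\partial^2}{\|\omega\|^2}\ :\ \omega\not\equiv0,\ \nu\lrcorner\,\omega=0\text{ on }\partial M\Big\}.
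\]
The minimum is attained by a smooth form \cite[Thm.~5.2 and Prop.~5.3]{EGH}. Let $W^{[p]}$ be the curvature term of the Bochner formula on $p$-forms. It is nonnegative when the curvature operator is.

Let $\lambda(\tau)\in\,]0,\bar\lambda[$ be the unique solution of $\lambda C_1(\lambda)=\tau$. This is the one-dimensional Robin eigenvalue of \cite{S2}. For $K=0$ and $R=1/H_0$, it equals the first scalar Robin eigenvalue $\lambda_1(\tau,\B)$ of the Euclidean ball $\B$ of radius $1/H_0$.

\begin{thm}\label{thm:forms}
Let $M$ have bounds $(K,H_0,R)$ and assume $W^{[p]}\geq0$. Then every smooth $p$-form, with no boundary condition, satisfies
\begin{equation}\label{eq:forms}
\|d\omega\|^2+\|\delta\omega\|^2+\tau\|\omega\|_\partial^2\geq\lambda(\tau)\|\omega\|^2 .
\end{equation}
In particular $\lambda_{1,p}(\tau)\geq\lambda(\tau)$. If $K=0$, $H_0>0$ and $1\leq p\leq n-1$, then
\[
\lambda_{1,p}(\tau)>\lambda_1(\tau,\B).
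\]
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:bundle} to $E=\Lambda T^*M$ and $D=d+\delta$. On $p$-forms we have $|D\omega|^2=|d\omega|^2+|\delta\omega|^2$ and $\mathcal R=W^{[p]}$, which gives \eqref{eq:forms}.

For the last claim take $R=1/H_0$. In case of equality, $M=\B$ and a first eigenform is $a$ times a constant $p$-form. But a constant form of positive degree with $\nu\lrcorner\,\omega=0$ on the whole sphere is zero.
\end{proof}

\begin{remark}
Let $\sigma_p$ be the infimum over $\partial M$ of the sum of the $p$ smallest principal curvatures. In \cite[Cor.~5.7]{EGH} it is assumed that $\sigma_p>0$, and the lower bound is one half of the Robin eigenvalue of the ball with mean curvature $\sigma_p/p\leq\min H$. Theorem \ref{thm:forms} needs only a bound on the mean curvature.

Inequality \eqref{eq:forms} is an equality on the Euclidean ball for $a$ times a constant form. The bound $\lambda_{1,p}(\tau)\geq\lambda(\tau)$ is attained for $p\leq n-1$ on the flat cylinder $[0,2R]\times T^{n-1}$, by $a$ times a parallel form of the torus. For $p=0$ it is Savo's theorem \cite{S2}.
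\end{remark}

\section{Appendix}

\paragraph{Monotonicity of the model.} Where $y_\lambda>0$, the function $q=y_\lambda'/y_\lambda$ solves
\[
q'=-\lambda-q^2-\frac{\Theta'}{\Theta}q,\qquad q(R)=0 .
\]
By Sturm comparison, $q$ increases with $\lambda<\bar\lambda$. Hence so do $\varphi=\exp\int_0^rq$ and $C_1(\lambda)$. As $\lambda\to\bar\lambda$, we have $y_\lambda(0)\to0$ while $y_{\bar\lambda}>0$ on $]0,R]$, so $C_1(\lambda)\to\infty$.

Now let $R_1<R_2$ and $0<\lambda\leq\bar\lambda(R_2)$, and let $y_1,y_2$ and $q_1,q_2$ be the corresponding functions. Then $q_2(R_1)>0=q_1(R_1)$. Solutions of the Riccati equation do not cross, so $0\leq q_1<q_2$ on $]0,R_1]$. At $\lambda=\bar\lambda(R_2)$, the independent solutions $y_1$ and $y_2$ cannot both vanish at $0$. Therefore $\bar\lambda(R_1)>\bar\lambda(R_2)$. For $0<\lambda<\bar\lambda(R_2)$, the constant $C_1(\lambda)=q(0)/\lambda$ is strictly smaller for $R_1$ than for $R_2$.

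\paragraph{Bessel functions.} Let $Z_\alpha$ be a linear combination of $J_\alpha$ and $Y_\alpha$ with coefficients independent of $\alpha$. Then \cite{W}
\begin{equation}\label{eq:cyl}
\big(x^{-\alpha}Z_\alpha\big)'=-x^{-\alpha}Z_{\alpha+1},\qquad\big(x^{\alpha+1}Z_{\alpha+1}\big)'=x^{\alpha+1}Z_\alpha .
\end{equation}
Take $K=0$, $R=1/H_0$, $x=\sqrt\lambda/H_0$ and $s=1-H_0r$. Then $\varphi=s^{1-\frac n2}J_{\frac n2-1}(xs)/J_{\frac n2-1}(x)$ and $\bar\lambda=H_0^2j_{\frac n2-1,1}^2$. Using Lommel's integral $2\int_0^1sJ_\alpha(xs)^2ds=(J_\alpha^2-J_{\alpha-1}J_{\alpha+1})(x)$, we find
\begin{equation}\label{eq:C12}
C_1(\lambda)=\frac{J_{\frac n2}(x)}{\sqrt\lambda\,J_{\frac n2-1}(x)},\qquad C_2(\lambda)=\frac1{2H_0}\Big(1-\frac{J_{\frac n2-2}(x)J_{\frac n2}(x)}{J_{\frac n2-1}(x)^2}\Big).
\end{equation}

\begin{lemma}\label{lem:angle}
Under the assumptions of Theorem \ref{thm:dirac}, there are $\mu>0$ and a smooth function $t$ on $[0,\bar R]$, positive for $s>0$, satisfying \eqref{eq:t}. For $K=0$ we have $\mu=k_nH_0$.
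\end{lemma}

\begin{proof}
For $\mu>0$, consider the linear system
\[
\alpha'=\xi\alpha-\mu\beta,\qquad\beta'=\mu\alpha-(\kappa+\xi)\beta .
\]
It has a regular singular point at $s=0$, with exponents $0$ and $-m$. So it has a smooth solution with $(\alpha,\beta)(0)=(1,0)$, depending continuously on $\mu$. Since $\kappa+2\xi=m/s_K$, the polar angle $\vartheta$ of $(\alpha,\beta)$ satisfies
\[
\vartheta'=\mu-\frac m{2s_K}\sin2\vartheta,\qquad\vartheta(0)=0,\qquad\vartheta'(0)=\frac\mu n .
\]
Near $s=0$ the right-hand side decreases in $\vartheta$, so the solution with $\vartheta(0)=0$ is unique. It can cross $0$ and $\frac\pi2$ only upwards. By comparison, $\vartheta(s)$ is strictly increasing in $\mu$ for $s>0$.

As long as $\vartheta\leq\frac\pi2$, we have $\mu-C\vartheta/s\leq\vartheta'\leq\mu$ with $C$ independent of $\mu$. Hence $\mu s/(1+C)\leq\vartheta\leq\mu s$ there. So exactly one $\mu$ gives $\vartheta(\bar R)=\frac\pi4$. For this $\mu$ we have $0<\vartheta<\frac\pi2$ on $]0,\bar R]$, and we put $t:=\tan\vartheta$.

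It remains to check that $\mu t\geq\frac n2T$. For $K\leq0$ we have $T\leq0$. For $K>0$ we have $T=\sqrt K\tan(\sqrt Ks/2)$, and the solution for the parameter $\frac n2\sqrt K$ is $\vartheta=\sqrt Ks/2$. Since $H_0\geq0$, we have $\sqrt K\bar R/2\leq\frac\pi4$. By monotonicity, $\mu\geq\frac n2\sqrt K$ and $t\geq\tan(\sqrt Ks/2)$, as required.

For $K=0$, \eqref{eq:cyl} gives $t=J_{\frac n2}(\mu s)/J_{\frac n2-1}(\mu s)$. As $\bar R=1/H_0$, we get $\mu=k_nH_0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AQ} H.~Ammari and J.~Qiu, \emph{On the Dirac Faber--Krahn conjecture}, arXiv:2610.08665.
\bibitem{ABLO} P.~R.~S.~Antunes, R.~D.~Benguria, V.~Lotoreichik and T.~Ourmi\`eres-Bonafos, \emph{A variational formulation for Dirac operators in bounded domains. Applications to spectral geometric inequalities}, Comm. Math. Phys. \textbf{386} (2021), 781--818.
\bibitem{BB} C.~B\"ar and W.~Ballmann, \emph{Guide to elliptic boundary value problems for Dirac-type operators}, in: Arbeitstagung Bonn 2013, Progr. Math. \textbf{319}, Birkh\"auser, 2016, 43--80.
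\bibitem{Du} J.~Duran, \emph{Eigenvalue bounds for quantum dot Dirac operators}, arXiv:2605.30228.
\bibitem{EGH} F.~El Chami, N.~Ginoux and G.~Habib, \emph{New eigenvalue estimates involving Bessel functions}, Publ. Mat. \textbf{65} (2021), 681--726. Statement numbers refer to the 2019 preprint, arXiv:1908.02566.
\bibitem{GS} P.~Gu\'erini and A.~Savo, \emph{Eigenvalue and gap estimates for the Laplacian acting on $p$-forms}, Trans. Amer. Math. Soc. \textbf{356} (2004), 319--344.
\bibitem{HK} E.~Heintze and H.~Karcher, \emph{A general comparison theorem with applications to volume estimates for submanifolds}, Ann. Sci. \'Ecole Norm. Sup. \textbf{11} (1978), 451--470.
\bibitem{HMR} O.~Hijazi, S.~Montiel and A.~Rold\'an, \emph{Eigenvalue boundary problems for the Dirac operator}, Comm. Math. Phys. \textbf{231} (2002), 375--390.
\bibitem{K1} A.~Kasue, \emph{Ricci curvature, geodesics and some geometric properties of Riemannian manifolds with boundary}, J. Math. Soc. Japan \textbf{35} (1983), 117--131.
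\bibitem{K2} A.~Kasue, \emph{On a lower bound for the first eigenvalue of the Laplace operator on a Riemannian manifold}, Ann. Sci. \'Ecole Norm. Sup. \textbf{17} (1984), 31--44.
\bibitem{LM} H.~B.~Lawson and M.-L.~Michelsohn, \emph{Spin geometry}, Princeton University Press, 1989.
\bibitem{R1} S.~Raulot, \emph{The Hijazi inequality on manifolds with boundary}, J. Geom. Phys. \textbf{56} (2006), 2189--2202.
\bibitem{RS} S.~Raulot and A.~Savo, \emph{Sharp bounds for the first eigenvalue of a fourth-order Steklov problem}, J. Geom. Anal. \textbf{25} (2015), 1602--1619.
\bibitem{Ros} A.~Ros, \emph{Compact hypersurfaces with constant higher order mean curvatures}, Rev. Mat. Iberoamericana \textbf{3} (1987), 447--453.
\bibitem{S1} A.~Savo, \emph{A mean-value lemma and applications}, Bull. Soc. Math. France \textbf{129} (2001), 505--542.
\bibitem{S2} A.~Savo, \emph{Optimal eigenvalue estimates for the Robin Laplacian on Riemannian manifolds}, J. Differential Equations \textbf{268} (2020), 2280--2308.
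\bibitem{Sch} T.~Sch\"urmann, \emph{An explicit bound for the first Dirichlet eigenvalue via two moments}, arXiv:2610.14069.
\bibitem{W} G.~N.~Watson, \emph{A treatise on the theory of Bessel functions}, 2nd ed., Cambridge University Press, 1944.
\end{thebibliography}

\end{document}
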